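\documentclass[12pt]{article}

\usepackage[a4paper,text={17.5cm,24.0cm},centering]{geometry}
\usepackage{amsmath,amssymb,bm,fancybox}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bJ{{\bf J}}
\def\bK{{\bf K}}
\def\bL{{\bf L}}
\def\bM{{\bf M}}
\def\bO{{\bm\Omega}}
\def\ba{{\bf a}}
\def\be{{\bf e}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\by{{\bf y}}
\def\Zh{{\widehat Z}}
\def\rd{{\rm d}}
\def\re{{\rm e}}
\def\qand{\quad\mbox{and}\quad}

\begin{document}

\begin{center}
\textbf{\Large Symplectic transversality and an exact factorization\\[2mm]
of the Evans function}
\vspace{.5cm}

Claude. Autonomous unpublished manuscript
\vspace{.6cm}

\setlength{\fboxsep}{10pt}
\doublebox{\parbox{15cm}{
{\bf Abstract.} {\small
This paper gives a short proof of the theorem of Burchell \& Bridges on the
Evans function $D(\lambda)$ of a solitary wave $\Zh(\xi,c)$ of a
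multisymplectic Hamiltonian PDE,
\[
D(0)=D'(0)=0\,,\qquad D''(0)=2\,\chi\,\Pi\,\frac{dI}{dc}\,.
\]
Here $c$ is the speed, $I$ the momentum, $\Pi$ the transversality
coefficient, and $\chi$ is determined by the tails of the wave.
Cramer's rule gives a decaying solution of the spectral problem with a jump
of size $D(\lambda)$. One integration by parts against
$\Zh_\xi-\lambda\Zh_c$ shows that the jump is exactly $\lambda^2$ times a
continuous function, whose value at $\lambda=0$ can be read off.
No solution is differentiated with respect to $\lambda$. The same argument
applies in every dimension and to waves with oscillatory tails, two cases
that Burchell \& Bridges left open.}
}}
\end{center}

\section{Introduction}
\label{sec-intro}

A solitary wave of a Hamiltonian PDE can often be shown to be unstable by
comparing the sign of its Evans function $D(\lambda)$ near $\lambda=0$ with
the sign for large real $\lambda$. The method is due to
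\textsc{Pego \& Weinstein}~\cite{pw92}, who found for equations of KdV, BBM
and Boussinesq type that $D(0)=D'(0)=0$, and that $D''(0)$ is governed by the
derivative of the momentum $I$ with respect to the speed $c$.
\textsc{Bridges \& Derks}~\cite{bd99,bd01} carried the method over to
multisymplectic PDEs with symmetry, where the tails of the wave contribute a
factor $\chi$.

\textsc{Burchell \& Bridges}~\cite{bb} (hereafter BB) treated waves whose
stable and unstable manifolds are two-dimensional. Their main result,
Theorem~6.1 of \cite{bb}, is
\begin{equation}\label{BB-formula}
D(0)=0\,,\quad D'(0)=0\,,\quad D''(0)=2\,\chi\,\Pi\,\frac{dI}{dc}\,.
\end{equation}
(They absorb the $2$ by replacing $D$ with $\frac12D$ at the end of their
proof. It is retained here.) The factor $\Pi$ is the Lazutkin invariant,
which measures the transversality of the two manifolds.
\textsc{Chardard \& Bridges}~\cite{cb15} had found it earlier in $D'(0)$ for
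gradient systems.

The established route to such formulae is to differentiate the determinant,
and the solutions in it, with respect to $\lambda$. The first derivatives of
the solutions are matched with a generalized eigenfunction, and the second
derivatives are converted to a Melnikov integral. This is the route of
\cite{pw92,bd01,bb}, of the general theory of higher derivatives in
\textsc{Kapitula}~\cite{k99}, and of the calculation for Korteweg's model in
\textsc{Zumbrun}~\cite{z08}.

In this paper that calculation is replaced by one identity, exact for all
small $\lambda$,
\begin{equation}\label{identity-intro}
D(\lambda)\;\bO\big(\be,\Zh_\xi-\lambda\Zh_c\big)\Big|_{\xi=0}
=\lambda^2\int_{-\infty}^{+\infty}\langle\bM\bv,\Zh_c\rangle\,\rd\xi\,.
\end{equation}
Here $\Zh$ is the wave, $\bM$ and $\bO$ are the temporal and spatial
symplectic structures, and $\bv$ is a solution of the spectral problem that
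decays at both ends and has the jump $D(\lambda)\be$ at $\xi=0$. The double
zero is visible in (\ref{identity-intro}), and evaluating the remaining
factors at $\lambda=0$ gives (\ref{BB-formula}).

The ingredients of (\ref{identity-intro}) have precedents. Solutions with a
jump in a prescribed direction are the basis of the method of
\textsc{Lin}~\cite{lin90}, which \textsc{Sandstede}~\cite{s98} applied to
eigenvalue problems. For Hamiltonian PDEs,
\textsc{Parker \& Sandstede}~\cite{ps} use combinations of $\Zh_\xi$ and
$\Zh_c$ in an ansatz for such solutions, and then solve for a remainder.
When $\lambda\neq0$ is an eigenvalue, (\ref{identity-intro}) reduces to the
familiar symplectic orthogonality of the eigenfunction to $\Zh_c$. The
contribution here is to write the jumping solution down by Cramer's rule,
so that its jump is the Evans function itself, and to use
$\Zh_\xi-\lambda\Zh_c$ as a \emph{test function}, so that there is no
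remainder.

The paper is arranged as follows. Sections \ref{sec-waves} and
\ref{sec-evans} recall the setting and the basic properties of the Evans
function. Section \ref{sec-deriv} contains the proof of (\ref{BB-formula}),
which uses the definitions of BB and none of their results. The constant is
checked on an example in Section \ref{sec-example}. Section \ref{sec-general}
extends the theorem to complex spatial eigenvalues and higher dimension, and
Section \ref{sec-cr} compares the proof with the original one.

\section{Solitary waves and their linearization}
\label{sec-waves}

Consider the multisymplectic PDE
\begin{equation}\label{pde}
\bM Z_t+\bK Z_x=\nabla S(Z)\,,\quad Z\in\R^4\,,
\end{equation}
where $\bM$ and $\bK$ are constant skew-symmetric matrices and $S$ is smooth.
For $c$ in an open set, suppose that $\bJ=\bK+c\bM$ is invertible, and put
\[
\bO(\bu,\bv)=\langle\bJ\bu,\bv\rangle\,.
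\]
The Euclidean pairing $\langle\cdot,\cdot\rangle$ is extended to $\C^4$
bilinearly, without conjugation.

Let $\Zh(\xi,c)$, with $\xi=x+ct$, be a smooth family of solitary waves. This
means that $\Zh$ is a nonzero solution of
\begin{equation}\label{steady}
\bJ\Zh_\xi=\nabla S(\Zh)\,,
\end{equation}
smooth in $(\xi,c)$, and that $\Zh$ and $\Zh_c$ decay exponentially as
$\xi\to\pm\infty$, locally uniformly in $c$. Call these assumptions
({\bf A1}). They are hypothesis (H1) and the existence part of (H2) in BB,
where the decay of $\Zh_c$ is used without being listed separately.

Define
\[
\bL=\bB(\xi)-\bJ\frac{d\ }{d\xi}\,,\qquad \bB(\xi)=D^2S(\Zh(\xi,c))\,.
\]
The $\xi$-derivative and the $c$-derivative of (\ref{steady}) are
\begin{equation}\label{chain}
\bL\Zh_\xi=0\qand\bL\Zh_c=\bM\Zh_\xi\,.
\end{equation}
The momentum and, after an integration by parts, its derivative are
\begin{equation}\label{momentum}
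I=\frac12\int_{-\infty}^{+\infty}\langle\bM\Zh_\xi,\Zh\rangle\,\rd\xi\qand
\frac{dI}{dc}=\int_{-\infty}^{+\infty}\langle\bM\Zh_\xi,\Zh_c\rangle\,\rd\xi\,.
\end{equation}
From now on $c$ is fixed.

\section{The spectral problem and the Evans function}
\label{sec-evans}

Perturbations of the wave of the form $\re^{\lambda t}\bv(\xi)$ satisfy, to
linear order,
\begin{equation}\label{spectral}
\bL\bv=\lambda\bM\bv\,,\quad\mbox{that is,}\quad
\bv_\xi=\bA(\xi,\lambda)\bv\,,\quad\bA=\bJ^{-1}(\bB-\lambda\bM)\,.
\end{equation}
Let $\bA^\infty(\lambda)$ be the limit of $\bA$ as $\xi\to\pm\infty$.
Assumption ({\bf A2}) is that $\bA^\infty(0)$ has no eigenvalue on the
imaginary axis. It is contained in (H4) of BB. Throughout, $\lambda$ lies in
a sufficiently small disc about the origin.

\subsection{The Evans function and the factors $\chi$ and $\Pi$}

The Evans function is built from four functions, analytic in $\lambda$:
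\begin{itemize}
\item independent solutions $\bu_3,\bu_4$ of $\bL\bu=\lambda\bM\bu$ that tend
to zero as $\xi\to-\infty$;
\item independent solutions $\bw_3,\bw_4$ of $\bL\bw=-\lambda\bM\bw$ that tend
to zero as $\xi\to+\infty$.
\end{itemize}
At $\lambda=0$ they are tangent to the unstable and stable manifolds of
(\ref{steady}), with
\begin{equation}\label{at-zero}
\chi^-\bu_3=\Zh_\xi=\chi^+\bw_3\,,\quad\bu_4=\ba^-\,,\quad\bw_4=\ba^+
\qquad(\lambda=0)\,,
\end{equation}
where $\chi^\pm$ are nonzero constants and $\ba^\pm$ are the tangent vectors
complementary to $\Zh_\xi$. These properties, part of (H7) in BB, are
assumption ({\bf A3}). The quantities in (\ref{BB-formula}) are
\begin{equation}\label{D-def}
D(\lambda)=\det\begin{bmatrix}\bO(\bw_3,\bu_3)&\bO(\bw_3,\bu_4)\\
\bO(\bw_4,\bu_3)&\bO(\bw_4,\bu_4)\end{bmatrix},\qquad
\Pi=\bO(\ba^-,\ba^+)\,,\qquad\chi=\frac{1}{\chi^+\chi^-}\,.
\end{equation}

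BB also impose the normalization
\begin{equation}\label{normalization}
\lim_{\xi\to-\infty}\re^{-\mu_j\xi}\bu_j=\zeta_j\,,\quad
\lim_{\xi\to+\infty}\re^{\mu_j\xi}\bw_j=\eta_j\,,\quad
\bO(\eta_i,\zeta_j)=\delta_{ij}\,,
\end{equation}
where $\mu_3,\mu_4$ are the eigenvalues of $\bA^\infty(\lambda)$ with positive
real part, and $\zeta_j,\eta_j$ are eigenvectors and adjoint eigenvectors.
It makes $\chi^\pm$ the amplitudes of the tails of $\Zh_\xi$. The proof in
\S\ref{sec-deriv} is the same with or without it.

\subsection{Green's identity and decaying solutions}

Let $\bv$ solve (\ref{spectral}) and let $\by(\xi)$ be any $C^1$ function.
Since $\bB$ is symmetric and $\bJ,\bM$ are skew-symmetric,
\begin{equation}\label{green}
\frac{d\ }{d\xi}\bO(\bv,\by)
=\langle(\bB-\lambda\bM)\bv,\by\rangle-\langle\bv,\bJ\by_\xi\rangle
=\langle\bv,(\bL+\lambda\bM)\by\rangle\,.
\end{equation}
In particular $\bO(\bv,\bw_j)$ does not depend on $\xi$, and so neither do $D$
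and $\Pi$. Two standard facts about decaying solutions will be used.
\vspace{.15cm}

\noindent{\bf Proposition 3.1.} {\it A solution $\bv$ of (\ref{spectral})
tends to zero as $\xi\to+\infty$ if and only if
$\bO(\bv,\bw_3)=\bO(\bv,\bw_4)=0$.}
\vspace{.15cm}

\noindent{\bf Proof.} If $\bv$ decays, the constants $\bO(\bv,\bw_j)$ tend to
zero, so they vanish. The two conditions define a two-dimensional space of
solutions. It contains the independent decaying solutions
$\bw_3(\cdot,-\lambda)$ and $\bw_4(\cdot,-\lambda)$, so it is their span.
$\hfill\blacksquare$
\vspace{.15cm}

\noindent{\bf Proposition 3.2.} {\it There is a constant $C$, independent of
small $\lambda$, such that a solution of (\ref{spectral}) that tends to zero
as $\xi\to+\infty$ (respectively $-\infty$) satisfies
$|\bv(\xi)|\leq C|\bv(0)|$ for $\xi\geq0$ (respectively $\xi\leq0$).}
\vspace{.15cm}

\noindent This is a weak form of exponential dichotomy \cite{coppel}. A short
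direct proof is included in Appendix \ref{app-a}.

\section{Derivatives of the Evans function at the origin}
\label{sec-deriv}

Assumptions ({\bf A1})--({\bf A3}) are among the hypotheses of BB, so the
following statement contains their Theorem 6.1.
\vspace{.15cm}

\noindent{\bf Theorem 4.1.} {\it Under} ({\bf A1})--({\bf A3}) {\it the Evans
function (\ref{D-def}) satisfies}
\[
D(0)=0\,,\quad D'(0)=0\,,\quad D''(0)=2\,\chi\,\Pi\,\frac{dI}{dc}\,.
\]

\noindent{\bf Proof.} {\it A solution with jump $D(\lambda)$.}
Since $\bw_3,\bw_4$ are independent, we can choose initial data, continuous in
$\lambda$, for a solution $\be$ of (\ref{spectral}) with $\bO(\be,\bw_3)=1$ and
$\bO(\be,\bw_4)=0$. Put
\begin{equation}\label{v-def}
\bv^-=\bO(\bu_4,\bw_4)\,\bu_3-\bO(\bu_3,\bw_4)\,\bu_4\qand
\bv^+=\bv^--D(\lambda)\,\be\,.
\end{equation}
Then $\bv^-$ decays at $-\infty$, and $\bO(\bv^-,\bw_3)=D(\lambda)$,
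$\bO(\bv^-,\bw_4)=0$. Hence $\bv^+$ decays at $+\infty$, by Proposition 3.1.
Let $\bv$ equal $\bv^-$ for $\xi<0$ and $\bv^+$ for $\xi\geq0$.
\vspace{.15cm}

\noindent{\it The test function.} Let $\by=\Zh_\xi-\lambda\Zh_c$. By
(\ref{chain}),
\[
(\bL+\lambda\bM)\by=-\lambda^2\bM\Zh_c\,.
\]
Integrate (\ref{green}) over the two half-lines and add. The terms at infinity
vanish and only the jump remains:
\begin{equation}\label{identity}
D(\lambda)\;\bO(\be,\by)\big|_{\xi=0}
=\lambda^2\int_{-\infty}^{+\infty}\langle\bM\bv,\Zh_c\rangle\,\rd\xi\,.
\end{equation}

\noindent{\it The limit $\lambda\to0$.} At $\lambda=0$ the solution
$\bu_3=\Zh_\xi/\chi^-$ decays at $+\infty$, so
$\bO(\bu_3,\bw_3)=\bO(\bu_3,\bw_4)=0$ and $D(0)=0$. Thus (\ref{at-zero}) and
(\ref{v-def}) give
\[
\bv=\frac{\Pi}{\chi^-}\,\Zh_\xi\qand\bO(\be,\by)=\chi^+\qquad(\lambda=0)\,.
\]
For each $\xi$, $\bv$ is continuous in $\lambda$. It is uniformly bounded by
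Proposition 3.2, and $\Zh_c$ is integrable. Dominated convergence in
(\ref{identity}), together with (\ref{momentum}), yields
\[
\lim_{\lambda\to0}\frac{D(\lambda)}{\lambda^2}
=\frac{\Pi}{\chi^+\chi^-}\int_{-\infty}^{+\infty}
\langle\bM\Zh_\xi,\Zh_c\rangle\,\rd\xi=\chi\,\Pi\,\frac{dI}{dc}\,.
\]
As $D$ is analytic, this is the assertion. $\hfill\blacksquare$
\vspace{.15cm}

\noindent{\bf Remark.} BB assume in addition that $\Pi\neq0$, that
$dI/dc\neq0$, and that the $L^2$ kernel of $\bL$ is one-dimensional. None of
these was used. Their orientation hypothesis (H5) selects the sign of $\Pi$,
and the theorem holds for either choice.

\section{Example: a check on the constant}
\label{sec-example}

The sign and the factor $2$ can be tested on the coupled wave equation in \S7
of \cite{bb}, with coupling $p>0$ and $\alpha=(1-c^2)^{-1/2}$. There BB find
$\chi=-1/(768\alpha)$ and $dI/dc=-16\alpha^3/5$, so Theorem 4.1 predicts
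$D(\lambda)/\lambda^2\to\Pi\alpha^2/240$.

They also decouple the spectral problem into the two equations
\[
\alpha^{-2}\psi_{\xi\xi}+12\,{\rm sech}^2(\alpha\xi)\,\psi=k_j^2\psi\,,\qquad
k_3^2=4+\alpha^2\lambda^2\,,\quad k_4^2=4+3p+\alpha^2\lambda^2\,.
\]
For this classical reflectionless potential, the solution with
$\re^{-\alpha k\xi}\psi\to1$ at $-\infty$ has
\[
\lim_{\xi\to+\infty}\re^{-\alpha k\xi}\psi=T(k)
=\frac{(k-1)(k-2)(k-3)}{(k+1)(k+2)(k+3)}\,.
\]
With the normalization (\ref{normalization}), evaluation at $+\infty$ gives
$\bO(\bw_j,\bu_j)=T(k_j)$ and $\bO(\bw_4,\bu_3)=0$. Therefore
$D(\lambda)=T(k_3)T(k_4)$, and $T(k_4)=-\Pi$ at $\lambda=0$. Since
$T(k_3)=-\alpha^2\lambda^2/240+O(\lambda^4)$, the prediction is confirmed.

\section{Complex $\mu$-eigenvalues and higher dimension}
\label{sec-general}

In \S8 of \cite{bb} it is asked whether the formula survives when the
$\mu$-eigenvalues form a complex quartet, and what $\chi$ should then be. In
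\S9 of \cite{bb} a version for phase space $\R^{2n}$ is anticipated. The proof
above covers both.

Assume ({\bf A1}) and ({\bf A2}) with $\R^{2n}$ in place of $\R^4$. The
eigenvalues of $\bA^\infty(0)$ may be complex or multiple. Changing the
numbering, let $\bu_1,\ldots,\bu_n$ be a basis of the solutions of
$\bL\bu=\lambda\bM\bu$ that decay at $-\infty$, and $\bw_1,\ldots,\bw_n$ a
basis of the solutions of $\bL\bw=-\lambda\bM\bw$ that decay at $+\infty$. Take
both to be analytic in $\lambda$, as usual \cite{kp13}, and set
\[
D(\lambda)=\det\big[\bO(\bu_i,\bw_j)\big]_{i,j=1}^n\,.
\]
At $\lambda=0$, complete $\Zh_\xi$ to bases of these two spaces by real
solutions $\ba_i^-$ and $\ba_i^+$, $i=1,\ldots,n-1$. Let
$\Pi=\det[\bO(\ba_i^-,\ba_j^+)]$ be the Lazutkin--Treschev invariant
\cite{cb15}. Define $\chi=(\chi^+\chi^-)^{-1}$ by the relations, at $\lambda=0$,
\begin{equation}\label{chi-general}
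\begin{array}{rcl}
\Zh_\xi\wedge\ba_1^-\wedge\cdots\wedge\ba_{n-1}^-
&=&\chi^-\,\bu_1\wedge\cdots\wedge\bu_n\,,\\[2mm]
\Zh_\xi\wedge\ba_1^+\wedge\cdots\wedge\ba_{n-1}^+
&=&\chi^+\,\bw_1\wedge\cdots\wedge\bw_n\,.
\end{array}
\end{equation}
When $n=2$ and (\ref{at-zero}) holds, these definitions agree with
(\ref{D-def}).
\vspace{.15cm}

\noindent{\bf Theorem 6.1.} {\it With these definitions, $D(0)=D'(0)=0$ and
$D''(0)=2\chi\Pi\,dI/dc$.}
\vspace{.15cm}

\noindent{\bf Proof.} A constant change of either basis multiplies $D$ and
$\chi$ by the same determinant. So we may suppose that at $\lambda=0$ the bases
are $(\Zh_\xi,\ba_1^\mp,\ldots,\ba_{n-1}^\mp)$, and $\chi^\pm=1$.
Propositions 3.1 and 3.2 hold with the same proofs, the former with $n$
conditions. Choose $\be$ with $\bO(\be,\bw_j)=\delta_{1j}$, and in
(\ref{v-def}) take $\bv^-=\sum_iC_i\bu_i$, where $C_1,\ldots,C_n$ are the
cofactors of the first column of $[\bO(\bu_i,\bw_j)]$. Then
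$\bO(\bv^-,\bw_j)=\delta_{1j}D(\lambda)$, and (\ref{identity}) follows as
before. At $\lambda=0$ the first row of the matrix vanishes, so $D(0)=0$,
$C_1=\Pi$, and $C_i=0$ for $i>1$. Hence $\bv=\Pi\Zh_\xi$ and $\bO(\be,\by)=1$ at
$\lambda=0$, and dominated convergence gives
$D(\lambda)/\lambda^2\to\Pi\,dI/dc$. $\hfill\blacksquare$
\vspace{.15cm}

Now let $n=2$, return to the numbering $3,4$, and suppose that at $\lambda=0$
the eigenvalues $\mu_3,\mu_4$ are complex conjugates with real part $\beta>0$.
\vspace{.15cm}

\noindent{\bf Corollary 6.2.} {\it In the case of a complex quartet, the Evans
function normalized by (\ref{normalization}) satisfies (\ref{BB-formula}),
where $\chi$ is the nonzero real number given by}
\[
\frac1\chi=\lim_{\xi\to+\infty}\re^{4\beta\xi}\det\begin{bmatrix}
\bO\big(\Zh_\xi(\xi),\Zh_\xi(-\xi)\big)&\bO\big(\Zh_\xi(\xi),\ba^-(-\xi)\big)\\[1mm]
\bO\big(\ba^+(\xi),\Zh_\xi(-\xi)\big)&\bO\big(\ba^+(\xi),\ba^-(-\xi)\big)
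\end{bmatrix}.
\]

\noindent{\bf Proof.} By (\ref{chi-general}) the determinant equals
$\chi^+\chi^-\det[\bO(\bw_i(\xi),\bu_j(-\xi))]$ at $\lambda=0$. By
(\ref{normalization}),
$\re^{(\mu_i+\mu_j)\xi}\bO(\bw_i(\xi),\bu_j(-\xi))\to\delta_{ij}$. Since
$2(\mu_3+\mu_4)=4\beta$, the limit is $\chi^+\chi^-$, and the preceding theorem
applies. $\hfill\blacksquare$

\section{Concluding remarks}
\label{sec-cr}

The proof in \S\ref{sec-deriv} starts from the same data as the proof in
\cite{bb}, namely (\ref{chain}), (\ref{momentum}) and (\ref{at-zero}). From
there the original argument has five stages:
\begin{enumerate}
\item the determinant is differentiated twice;
\item inhomogeneous equations are solved for $\partial_\lambda\bu_3$ and
$\partial_\lambda\bw_3$;
\item the identity $\bO(\Zh_\xi,\Zh_c)=0$ is proved, to obtain $D'(0)=0$;
\item an off-diagonal entry is shown to vanish to second order;
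\item an integral formula for $\partial_\lambda\bO(\bw_3,\bu_3)$ is derived and
differentiated, and its terms at infinity are removed using the asymptotics of
$\partial_\lambda^2\bu_3$ and $\partial_\lambda^2\bw_3$.
\end{enumerate}
All five are replaced by (\ref{identity}) and continuity in $\lambda$. The
second stage also involves a choice. When $\mu_3<\mu_4$, the function
$\bu_3+\lambda\bu_4$ meets every condition imposed on $\bu_3$ but has a
different $\lambda$-derivative. No such choice arises here, because $\bv^-$ is
unchanged by this substitution.

Like the theorem of BB, the argument requires a hyperbolic system at infinity.
The case where $\lambda=0$ lies in the continuous spectrum is not addressed.

\appendix
\section{The bound on decaying solutions}
\label{app-a}

{\bf Proof of Proposition 3.2.} In any fixed complex linear coordinates, with
$|\bv|^2=\bv^H\bv$, a solution of $\bv_\xi=\bA\bv$ satisfies
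\[
\frac{d^2\ }{d\xi^2}|\bv|^2=2|\bA\bv|^2+2\,{\rm Re}\,\bv^H(\bA^2+\bA_\xi)\bv\,.
\]
Let $\mu_j$ be the eigenvalues of $\bA^\infty(0)$. If $\bA$ is replaced by
${\rm diag}(\mu_j)$ and $\bA_\xi$ by $0$, the right-hand side becomes
$4\sum_j({\rm Re}\,\mu_j)^2|v_j|^2$. This form is positive definite by
({\bf A2}), and it stays so under small changes of the two matrices. Choose
coordinates in which $\bA^\infty(0)$ is diagonal or, if it has Jordan blocks,
has sufficiently small off-diagonal entries. As $|\xi|\to\infty$ and
$\lambda\to0$ we have $\bA\to\bA^\infty(0)$ and $\bA_\xi\to0$. Hence there is an
$R$, independent of $\bv$ and of small $\lambda$, such that $|\bv|^2$ is convex
on $[R,\infty)$ and on $(-\infty,-R]$.

A convex function that tends to zero at $+\infty$ is non-increasing. So a
solution that decays at $+\infty$ has $|\bv(\xi)|\leq|\bv(R)|$ for $\xi\geq R$,
while Gronwall's inequality gives $|\bv(\xi)|\leq C|\bv(0)|$ on $[0,R]$. The
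other half-line is treated in the same way. $\hfill\blacksquare$

\end{document}
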